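\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\geq\geqslant
\let\leq\leqslant
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sX}{\mathfrak{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Definable triangulations with regularity conditions]{A short construction of definable triangulations with regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Czapla's theorem that a definable set has a locally Lipschitz triangulation satisfying any given condition of her class $\T$, for instance the Whitney (B) or the Verdier condition. The same triangulation is weakly bi-Lipschitz. The proof is self-contained modulo the basic theory of cell decomposition, and does not use Valette's regular vector theorem.
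\end{abstract}
\maketitle

\section*{Introduction}

A set definable in an o-minimal structure can be triangulated (\cite{Lo}, \cite{vdD}), and it can be stratified with the regularity conditions of Whitney and Verdier (\cite{Wh}, \cite{Ve}, \cite{Loi}). \L ojasiewicz and Thom asked, for semianalytic and subanalytic sets, whether the open simplices of a triangulation can themselves form a Whitney stratification.

Shiota \cite{Sh} answered this for compact semialgebraic sets, using tube systems. Czapla \cite{Cz2} answered it in every o-minimal structure and for a whole class $\T$ of conditions. She first builds a locally Lipschitz, weakly bi-Lipschitz triangulation, by induction on the ambient dimension. A second induction, based on the invariance theorem of \cite{Cz1}, makes it regular. The first part rests on a refinement of Valette's theorem \cite{Va1} that a nowhere dense definable set acquires a regular direction after a bi-Lipschitz homeomorphism of the ambient space. As explained in \cite{Va2}, it is easy to find regular directions piece by piece. The difficulty of Valette's theorem lies in pasting the pieces into one homeomorphism.

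We show that this pasting can be omitted. Both results of Czapla then come from one induction on the dimension of the set (Theorem \ref{thm:main}). Up to a subset $S$ of smaller dimension, we cut the set into pieces and parametrize each piece, in its own coordinates, by a convex polytope (Proposition \ref{prop:charts}). These parametrizations need not match along $S$. We triangulate the \emph{graph over $S$ of all their inverses}. This triangulation projects to $S$ and to the boundary of every polytope, so it remains to take a cone in each polytope. We also replace weakly Lipschitz mappings by pointwise Lipschitz ones, which can be composed and extended without reference to a stratification.

Several ingredients are borrowed, and we include their proofs. Lemma \ref{lem:extension} uses Hausdorff's extension formula \cite{Ha}, and Lemma \ref{lem:kurdyka} is due to Kurdyka \cite{Ku}. The parametrization in Lemma \ref{lem:band}, the use of cones and the results of Section \ref{sec:whitney} come from \cite{Cz1} and \cite{Cz2}. Lemma \ref{lem:transfer} is a form of the invariance theorem of \cite{Cz1}. What is new is the way the pieces are joined, which removes the need for a global projection.

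We fix $q\in\{1,2,\dots,\infty,\omega\}$ and, as in \cite{Cz2}, an o-minimal structure on the field $\R$ with $C^q$ cell decomposition (this is automatic for finite $q$). \emph{All sets and mappings are definable}, all partitions are finite, and submanifolds are of class $C^q$ unless stated otherwise. From \cite{vdD} and \cite{DM} we use cell decomposition, the existence of $C^q$ stratifications compatible with finitely many given sets, and the elementary properties of dimension, such as $\dim(\overline X\setminus X)<\dim X$. For real closed fields see Remark \ref{rem:rcf}.

\section{Weakly Lipschitz and pointwise Lipschitz mappings}

A family of sets is \emph{compatible} with a set $Y$ if each of its members lies in $Y$ or misses $Y$. It is compatible with a family if it is compatible with each member of that family. A \emph{stratification} of $X$ is a partition into connected submanifolds $\Gamma$ such that each $(\overline\Gamma\setminus\Gamma)\cap X$ is a union of strata of smaller dimension.

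\begin{definition}[\cite{Cz1}]
A mapping $f:X\to\R^m$ is \emph{weakly Lipschitz of class $C^q$} on a stratification of $X$ if, for every stratum $\Gamma$, the restriction $f|_\Gamma$ is $C^q$ and the quotient $|f(x)-f(y)|/|x-y|$ is bounded for $x\in\Gamma$ and $y\in X\setminus\Gamma$ near any given point of $\Gamma$. A homeomorphism which embeds each stratum is \emph{weakly bi-Lipschitz} if it is weakly Lipschitz and its inverse is weakly Lipschitz on the image stratification.
\end{definition}

\begin{definition}
For a bounded mapping $f:X\to\R^m$ and $x\in X$, let $\lambda_f(x)\in[0,\infty]$ be the least constant such that
\[
|f(x)-f(y)|\leq\lambda_f(x)\,|x-y|\qquad\text{for all }y\in X\setminus\{x\}.
\]
We call $f$ \emph{pointwise Lipschitz} if $\lambda_f$ is finite everywhere.
\end{definition}

The function $\lambda_f$ is definable. Points $y$ with $|x-y|\geq\delta$ contribute at most $2\sup|f|/\delta$ to it, so finiteness and local boundedness of $\lambda_f$ are local questions. If the restrictions of $f$ to the strata of a stratification are $C^q$ and those of $\lambda_f$ are locally bounded, then $f$ is weakly Lipschitz of class $C^q$.

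\begin{definition}
A mapping $\varphi$ is \emph{admissible} if it is a Lipschitz injection of a compact set and $\varphi^{-1}$ is pointwise Lipschitz. We then put $\mu_\varphi=\lambda_{\varphi^{-1}}\circ\varphi$, so that
\begin{equation}\label{eq:mu}
|x-y|\leq\mu_\varphi(x)\,|\varphi(x)-\varphi(y)|.
\end{equation}
\end{definition}

Admissible mappings are homeomorphisms onto their images. They are stable under restriction to compact subsets and under composition, with
\begin{equation}\label{eq:chain}
\mu_{\psi\circ\varphi}\leq(\mu_\psi\circ\varphi)\cdot\mu_\varphi .
\end{equation}
If an admissible mapping is $C^q$ on a submanifold, then by \eqref{eq:mu} its differential there is injective. It is therefore a $C^q$ embedding of that submanifold.

We need two ways of extending pointwise Lipschitz mappings.

\begin{lemma}\label{lem:extension}
A pointwise Lipschitz mapping on a nonempty compact set $D\subset\R^n$ has a bounded pointwise Lipschitz extension to $\R^n$.
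\end{lemma}

\begin{proof}
It suffices to treat a function $f:D\to[0,1]$. Put $F=f$ on $D$ and
\[
F(x)=\min_{a\in D}\Big(f(a)+\frac{|x-a|}{\dist(x,D)}-1\Big)\qquad\text{for }x\notin D.
\]
Off $D$ this is a minimum of locally uniformly Lipschitz functions, so it is locally Lipschitz. Let $x\notin D$, let $a$ realize the minimum, and let $a'\in D$ be a point nearest to $x$. Then
\[
0\leq f(a)\leq F(x)\leq f(a')\leq1,
\]
and $F(x)\leq 1$ forces $|x-a|\leq2\dist(x,D)$. For any $b\in D$, both $a$ and $a'$ therefore lie within $3|x-b|$ of $b$. Hence $|F(x)-f(b)|\leq3\lambda_f(b)|x-b|$.
\end{proof}

\begin{lemma}\label{lem:homogeneous}
Let $X$ be compact, and suppose that on $\{tx:x\in X,\ 0\leq t\leq1\}$ there is a Lipschitz function $\nu$ with $\nu(tx)=t$. For a bounded mapping $v:X\to\R^m$ put $V(tx)=tv(x)$. Then there is a constant $C$ such that
\[
\lambda_V(tx)\leq C(1+\lambda_v(x))\qquad\text{for }x\in X,\ 0\leq t\leq1.
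\]
\end{lemma}

\begin{proof}
Let $z=tx$ and $z'=t'x'$. Then $|t-t'|\leq C_1|z-z'|$, and so
\[
t|x-x'|\leq|z-z'|+|t-t'|\,|x'|\leq C_2|z-z'|.
\]
Now use $|V(z)-V(z')|\leq\lambda_v(x)\,t|x-x'|+|t-t'|\sup|v|$.
\end{proof}

\section{Kurdyka's lemma}

A \emph{band} in $\R^d$ is a bounded set which, in some orthonormal coordinates, has the form
\[
(f,g)|_B=\{(y,z):y\in B,\ f(y)<z<g(y)\},
\]
where $B\subset\R^{d-1}$ is open and $f<g$ are $C^q$ functions on $B$ with bounded gradients. To \emph{cut} a $d$-dimensional set into pieces means to find finitely many disjoint subsets which cover it up to a set of dimension $<d$.

The next lemma is one step of the decomposition into $L$-regular cells. We follow Kurdyka's argument \cite{Ku}; see also \cite[Section 3]{FV}.

\begin{lemma}\label{lem:kurdyka}
Every bounded open subset of $\R^d$, $d\geq1$, can be cut into bands.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ so small that, for a unit vector $\nu$, the set $\{v:|\langle v,\nu\rangle|<2\varepsilon\}$ takes up less than $1/(2d)$ of the measure of the unit sphere of $\R^d$. Call a $C^1$ hypersurface a \emph{wall} if at each point it has a unit normal within $\varepsilon$ of one fixed unit vector.

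We claim that a bounded open set $U\subset\R^k$ can be cut into open sets whose boundaries are each covered by at most $2k$ walls and a set of dimension $<k-1$. For $k=1$ take intervals. For $k>1$ we may assume that $U$ is a $C^1$ cell $(f,g)|_B$. Cover the unit sphere of $\R^k$ by finitely many balls of radius $\varepsilon$ centred on it. Cut $B$ into open cells over each of which the upward normal to the graph of $f$ stays in one ball, and likewise for $g$. Then cut these cells into sets $B'$ by the claim for $k-1$. The boundary of $(f,g)|_{B'}$ is covered by two graphs, which are walls, and by $\partial B'\times\R$. The product of a wall with $\R$ is a wall, so the claim follows.

Let $V\subset\R^d$ be one of the sets given by the claim. By the choice of $\varepsilon$, some unit vector $v$ satisfies $|\langle v,\mathbf n\rangle|\geq\varepsilon$ for every unit normal $\mathbf n$ to each of the walls of $V$. Take $v$ as the last coordinate vector, and choose a $C^q$ cell decomposition compatible with $\partial V$ and with these walls.

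Over an open cell $B\subset\R^{d-1}$, the set $\partial V$ consists of graphs of $C^q$ functions $\xi_1<\dots<\xi_p$. Each graph has dimension $d-1$, so it meets a wall and is therefore an open subset of that wall. Hence $|\nabla\xi_j|\leq1/\varepsilon$. As $V$ is open and bounded, $V\cap(B\times\R)$ is the union of some of the bands $(\xi_j,\xi_{j+1})|_B$.
\end{proof}

\section{Parametrization by convex polytopes}

Simplices are relatively open unless called closed, and simplicial complexes are finite.

\begin{definition}
A \emph{$C^q$ triangulation} of $A$ is a homeomorphism $H:|K|\to A$ which is a $C^q$ embedding on each simplex of $K$. Here $K$ is a simplicial complex if $A$ is compact, and a subfamily of a simplicial complex in general. We say that $H$ is compatible with given sets if $\{H(\sigma):\sigma\in K\}$ is.
\end{definition}

\begin{definition}
A \emph{$d$-chart} is an admissible mapping $\varphi:P\to\R^n$, where $P\subset\R^d$ is a compact convex polytope with nonempty interior, such that $\varphi$ is $C^q$ on $\Int P$.
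\end{definition}

We shall repeatedly use the following consequence of convexity.
\begin{itemize}
\item[$(\dagger)$] Let $\varphi:P\to\R^d$ be a $d$-chart, and let $F$ be a $C^q$ mapping with bounded derivative on $\varphi(\Int P)$. Then $F\circ\varphi$ has bounded derivative on $\Int P$, so it extends to a Lipschitz mapping on $P$.
\end{itemize}

\begin{lemma}\label{lem:band}
Let $\Delta\subset\R^{d-1}$ be a closed $(d-1)$-simplex. Let $f,g:\Delta\to\R$ be Lipschitz functions which are $C^q$ and satisfy $f<g$ on $\Int\Delta$. Suppose that $Z=\{f=g\}$ is empty or a closed face of $\Delta$. Then there is a $d$-chart $\chi:P\to\Delta\times\R$ with $\chi(\Int P)=(f,g)|_{\Int\Delta}$.
\end{lemma}

\begin{proof}
After the bi-Lipschitz shear $(y,z)\mapsto(y,z-f(y))$ we may assume that $f=0$. Let $\ell$ be the affine function equal to $0$ at the vertices in $Z$ and to $1$ at the other vertices. It vanishes on $\Delta$ exactly along $Z$.

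We have $g\leq C\ell$ for some $C$. This is clear if $Z=\emptyset$. Otherwise, moving the barycentric weights of $y$ from the vertices outside $Z$ to a vertex of $Z$ shows that $\dist(y,Z)\leq\ell(y)\diam\Delta$, and $g$ is Lipschitz and vanishes on $Z$. Put
\[
P=\{(y,z):y\in\Delta,\ 0\leq z\leq\ell(y)\},\qquad
\chi(y,z)=\Big(y,\frac{z\,g(y)}{\ell(y)}\Big),
\]
with $\chi(y,0)=(y,0)$ for $y\in Z$. This is a continuous bijection onto $\{0\leq z\leq g(y)\}$. On $\Int P$ the derivatives of its last component in $z$ and in $y$ are
\[
\frac g\ell\qquad\text{and}\qquad\frac z\ell\Big(\nabla g-\frac g\ell\,\nabla\ell\Big).
\]
They are bounded, so $\chi$ is Lipschitz.

The inverse $(y,z)\mapsto(y,z\ell(y)/g(y))$ is Lipschitz near every point with $y\notin Z$. It is also pointwise Lipschitz at $(y_0,0)$ for $y_0\in Z$, because its last component lies between $0$ and $\ell(y)\leq|\nabla\ell|\,|y-y_0|$.
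\end{proof}

The hypothesis of the next proposition will be supplied by the induction in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:charts}
Let $d\geq1$. Assume that every compact set of dimension $<d$ has an admissible $C^q$ triangulation compatible with any given finite family of subsets. Let $A\subset\R^n$ be compact of dimension $d$, and let $A_1,\dots,A_r\subset A$. Then there are $d$-charts $\varphi_i:P_i\to A$ such that the sets $\varphi_i(\Int P_i)$ are open in $A$, cut $A$, and are compatible with $A_1,\dots,A_r$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Reduction to a graph over a band.} Stratify $A$ compatibly with the $A_j$. A stratum $M$ of dimension $d$ is open in $A$. Partition $M$ according to a coordinate $d$-plane onto which $T_xM$ projects with the largest absolute Jacobian. By Cramer's rule, $T_xM$ is the graph over that plane of a linear mapping with entries in $[-1,1]$.

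Decompose each part into cells, listing the $d$ chosen coordinates first. A cell of dimension $d$ is open in $M$, so its projection to $\R^d$ is open. It is thus the graph of a $C^q$ mapping $F$ with bounded derivative over an open subset of $\R^d$. By Lemma \ref{lem:kurdyka}, it suffices to treat the graph of $F$ over a band $(f,g)|_B$.

\textbf{Step 2. Cutting the base.} Triangulate $\overline B$ admissibly and compatibly with $B$. The simplices of dimension $d-1$ give $(d-1)$-charts $h_0:\Delta_0\to\overline B$ on closed simplices, such that the sets $h_0(\Int\Delta_0)$ cut $B$. By $(\dagger)$, the functions $f\circ h_0$ and $g\circ h_0$ extend to Lipschitz functions on $\Delta_0$. Let $Z_0$ be the closed set where the extensions agree.

Now triangulate $\Delta_0$ admissibly and compatibly with $Z_0$. The preimage of $Z_0$ is a subcomplex, so after a barycentric subdivision it meets each closed simplex in a closed face or not at all. Composing with $h_0$, we obtain $(d-1)$-charts $h:\Delta\to\overline B$ such that the sets $h(\Int\Delta)$ cut $B$, and the extensions of $f\circ h$ and $g\circ h$ satisfy the hypotheses of Lemma \ref{lem:band}.

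\textbf{Step 3. The charts.} For each $h$, let $\chi$ be given by Lemma \ref{lem:band}. Then $\theta=(h\times\mathrm{id})\circ\chi$ is a $d$-chart, and it maps $\Int P$ onto the open set $(f,g)|_{h(\Int\Delta)}$. By $(\dagger)$, $F\circ\theta$ extends to a Lipschitz mapping on $P$. Hence $\varphi=(\theta,F\circ\theta)$ is Lipschitz, and it is admissible because its first component is. Its image lies in $A$ since $A$ is closed. These are the required charts.
\end{proof}

\section{Triangulation with a triangulable condition}

A \emph{pair} $(M,N)$ consists of submanifolds of a Euclidean space with $N\subset\overline M\setminus M$. A \emph{regularity condition} $\Q$ is a property of a pair at a point $x\in N$ which depends only on the germs of $M$ and $N$ at $x$. We write $\Q(M,N)$ if it holds at all points of $N$. A \emph{$\Q$-stratification} is one in which every pair of strata has this property. We use the notation
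\[
M^f=\{(x,f(x)):x\in M\},\qquad c*M=\{(1-t)c+tx:x\in M,\ 0<t<1\}.
\]

\begin{definition}[\cite{Cz2}]\label{def:T}
A regularity condition $\Q$ is \emph{triangulable of class $C^q$} if it has the following properties.
\begin{itemize}
\item[(T1)] \emph{Genericity.} For each pair $(M,N)$, the set of points where $\Q$ fails is definable and nowhere dense in $N$.
\item[(T2)] \emph{Invariance.} If $\Phi$ is a $C^q$ embedding of an open set $\Omega\subset\R^n$ into $\R^m$, then $\Q$ holds for $(M,N)$ at $x\in N\cap\Omega$ if and only if it holds for $(\Phi(M\cap\Omega),\Phi(N\cap\Omega))$ at $\Phi(x)$.
\item[(T3)] \emph{Projection.} If $f$ is weakly Lipschitz of class $C^q$ on a stratification $\sX$, and $\{\Gamma^f:\Gamma\in\sX\}$ is a $\Q$-stratification, then so is $\sX$.
\item[(T4)] \emph{Lifting.} Let $(\Lambda,\Gamma)$ and $(M,N)$ be pairs with $M\subset\Lambda$ and $N\subset\Gamma$. Let $f$ be locally Lipschitz on $\Lambda\cup\Gamma$, and $C^q$ on $\Lambda$ and on $\Gamma$. Then $\Q(M,N)$ and $\Q(\Lambda^f,\Gamma^f)$ together imply $\Q(M^f,N^f)$.
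\item[(T5)] \emph{Cones.} If $M$ and $N$ lie in an affine subspace not containing $c$, then $\Q(M,N)$ implies $\Q(c*M,M)$, $\Q(c*N,N)$, $\Q(c*M,c*N)$ and $\Q(c*M,N)$.
\end{itemize}
\end{definition}

We require these properties only for definable data, and (T4) only in one of the configurations allowed in \cite{Cz2}. So every condition of Czapla's class $\T$ satisfies Definition \ref{def:T}. From now on we fix a triangulable condition $\Q$.

\begin{definition}
A $C^q$ triangulation $H:|K|\to X$ of a compact set is \emph{good} if $H$ is admissible, the restriction of $\mu_H$ to each simplex is locally bounded, and $\Q(H(\sigma),H(\tau))$ holds whenever $\tau$ is a proper face of $\sigma\in K$.
\end{definition}

\begin{remark}\label{rem:glue}
The restriction of a good triangulation to a subcomplex is good. Conversely, a homeomorphism $H:|K|\to X$ is good if $K$ is a union of subcomplexes on which $H$ is good. Indeed, on each component of a compact polyhedron the path metric is equivalent to the Euclidean one, so $H$ is Lipschitz. A subcomplex not containing $\sigma$ has a compact image disjoint from $H(\sigma)$, so it does not affect the local boundedness of $\mu_H$ on $\sigma$. The remaining requirements involve only one simplex and its faces.
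\end{remark}

Good triangulations can be pushed forward by admissible mappings, and they can be coned.

\begin{lemma}\label{lem:transfer}
For every admissible mapping $\varphi:X\to\R^n$ there is a partition $\sX$ of $X$ such that $\varphi\circ U$ is good whenever $U$ is a good triangulation of $X$ compatible with $\sX$. If $\varphi$ is a chart on $X=P$, one can take $\Int P$ as a member of $\sX$.
\end{lemma}

\begin{proof}
We construct a partition $\sX$ into submanifolds, each $C^q$ diffeomorphic to an open subset of a Euclidean space, such that:
\begin{itemize}
\item[(i)] on each member, $\varphi$ is $C^q$ and $\mu_\varphi$ is locally bounded;
\item[(ii)] if $\Lambda\neq\Gamma$ are members and $\Gamma$ meets $\overline\Lambda$, then $\Gamma\subset\overline\Lambda$ and $\Q(\Lambda^\varphi,\Gamma^\varphi)$.
\end{itemize}
This is the usual downward induction (compare \cite{LSW}). For a chart we begin with the member $\Int P$. It satisfies (i), because $\varphi$ is locally bi-Lipschitz on $\Int P$ and $\varphi(\Int P)$ is open in $\varphi(P)$. Otherwise we begin with no members.

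Suppose that the part $Z$ of $X$ not yet covered is closed and has dimension $k$. Decompose $Z$ into cells, compatibly with the closures of the earlier members, so that on each cell $\varphi$ is $C^q$ and $\mu_\varphi$ is continuous. From each $k$-dimensional cell $\Gamma$ remove the closures of the other cells. For each earlier member $\Lambda$ with $\Gamma\subset\overline\Lambda$, remove also the closure of the set of $x\in\Gamma$ such that $\Q$ fails for $(\Lambda^\varphi,\Gamma^\varphi)$ at $(x,\varphi(x))$. Add the remainders to $\sX$. They are open in $Z$, and by (T1) the rest of $Z$ has dimension $<k$, so we can continue. The closure of a member meets no other member of the same or an earlier stage, and (ii) follows.

Let $U:|K|\to X$ be good and compatible with $\sX$. By (i) and \eqref{eq:chain}, $\varphi\circ U$ is an admissible $C^q$ triangulation and $\mu_{\varphi\circ U}$ is locally bounded on each simplex.

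Let $\tau$ be a proper face of $\sigma$, with $M=U(\sigma)\subset\Lambda$ and $N=U(\tau)\subset\Gamma$, where $\Lambda,\Gamma\in\sX$. We claim that $\Q(M^\varphi,N^\varphi)$. If $\Lambda\neq\Gamma$, this follows from (ii) and (T4). If $\Lambda=\Gamma$, parametrize $\Lambda$ by a $C^q$ embedding $\Phi$ of an open set, and apply (T2) first to $\Phi$ and then to $(\Phi,\varphi\circ\Phi)$.

Exchanging the two factors, we see by (T2) that the graphs of $\varphi^{-1}$ over the strata $\varphi(U(\sigma))$ form a $\Q$-stratification. By (i), $\varphi^{-1}$ is weakly Lipschitz of class $C^q$ on these strata. By (T3) they form a $\Q$-stratification too.
\end{proof}

For a complex $L$ and a point $e$ outside the affine span of $|L|$, let $e*L$ be the complex consisting of $\{e\}$ and the simplices $\sigma$ and $e*\sigma$, for $\sigma\in L$.

\begin{lemma}\label{lem:cone}
Let $P\subset\R^d$ be a compact convex polytope with $0\in\Int P$. Let $u:|L|\to\partial P$ be a good triangulation compatible with the closed facets of $P$. Then
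\[
U:|e*L|\to P,\qquad U((1-t)e+tx)=t\,u(x),
\]
is a good triangulation.
\end{lemma}

\begin{proof}
Translate $e$ to the origin. Some linear form equals $1$ on $|L|$, and the Minkowski functional of $P$ is Lipschitz and equals $1$ on $\partial P$. So Lemma \ref{lem:homogeneous} applies to $u$ and to $u^{-1}$. It shows that $U$ is Lipschitz and that $\mu_U(tx)\leq C(1+\mu_u(x))$. Thus $U$ is admissible, and on each simplex $U$ is $C^q$ and $\mu_U$ is locally bounded.

By (T1), $\Q$ holds for every pair whose second member is a point. Now let $\sigma\in L$ have a proper face $\tau$. The sets $M=u(\sigma)$ and $N=u(\tau)$ lie in the hyperplane of a facet, which misses $0$. So (T5) gives $\Q(0*M,M)$, $\Q(0*M,N)$ and $\Q(0*M,0*N)$. Together with the pairs coming from $L$, this covers all cases.
\end{proof}

We can now prove the theorem.

\begin{theorem}\label{thm:main}
Let $\Q$ be a triangulable condition of class $C^q$. Let $A\subset\R^n$ be a definable set and let $A_1,\dots,A_r$ be definable subsets of $A$. Then $A$ has a definable $C^q$ triangulation $H:|K|\to A$, compatible with $A_1,\dots,A_r$, such that:
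\begin{itemize}
\item[a)] $H$ is locally Lipschitz, and Lipschitz if $A$ is compact;
\item[b)] $H$ is weakly bi-Lipschitz of class $C^q$ on the stratification $K$ of $|K|$;
\item[c)] $\{H(\sigma):\sigma\in K\}$ is a $\Q$-stratification of $A$.
\end{itemize}
\end{theorem}

\begin{proof}
A good triangulation has properties a)--c). In Steps 1--3 we show, by induction on $d=\dim A$, that a compact set $A$ in any Euclidean space has a good triangulation compatible with any finitely many subsets $A_j$. This is trivial for finite sets, so let $d\geq1$.

\textbf{Step 1. The charts.} By the induction hypothesis, Proposition \ref{prop:charts} applies. It gives charts $\varphi_i:P_i\to A$, $i=1,\dots,s$, and we may assume that $0\in\Int P_i$. Let $\sX_i$ be the partition of $P_i$ given by Lemma \ref{lem:transfer} for $\varphi_i$, with $\Int P_i\in\sX_i$. Put
\[
C_i=\varphi_i(\Int P_i),\qquad D_i=\varphi_i(\partial P_i),\qquad S=A\setminus(C_1\cup\dots\cup C_s).
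\]
The $C_i$ are disjoint and open in $A$. Hence $S$ is compact and contains each $D_i=\overline{C_i}\setminus C_i$. Also $\dim S<d$.

\textbf{Step 2. One triangulation for all the boundaries.} By Lemma \ref{lem:extension}, extend $\varphi_i^{-1}|_{D_i}$ to a pointwise Lipschitz mapping $\psi_i:\R^n\to\R^d$. The graph
\[
\widehat S=\{(x,\psi_1(x),\dots,\psi_s(x)):x\in S\}
\]
is compact and has dimension $<d$. Let $\widehat D_i$ be its part over $D_i$, and consider the coordinate projections
\[
\pi_0:\widehat S\to S,\qquad \pi_i:\widehat D_i\to\partial P_i,\qquad \pi_i(x,y_1,\dots,y_s)=y_i.
\]
They are Lipschitz bijections, and $\varphi_i\circ\pi_i=\pi_0$ on $\widehat D_i$. Their inverses $\pi_0^{-1}=(\mathrm{id},\psi_1,\dots,\psi_s)$ and $\pi_i^{-1}=\pi_0^{-1}\circ\varphi_i$ are pointwise Lipschitz. So all these projections are admissible.

By the induction hypothesis, $\widehat S$ has a good triangulation $G:|L|\to\widehat S$ compatible with:
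\begin{itemize}
\item the sets $\widehat D_i$ and $\pi_0^{-1}(A_j\cap S)$;
\item the partitions given by Lemma \ref{lem:transfer} for $\pi_0,\pi_1,\dots,\pi_s$;
\item the preimages under each $\pi_i$, $i\geq1$, of the closed facets of $P_i$ and of the members of $\sX_i$.
\end{itemize}
Since $\widehat D_i$ is closed, $G^{-1}(\widehat D_i)=|L_i|$ for a subcomplex $L_i$. By Lemma \ref{lem:transfer},
\[
\pi_0\circ G:|L|\to S\qquad\text{and}\qquad u_i=\pi_i\circ G:|L_i|\to\partial P_i
\]
are good triangulations.

\textbf{Step 3. The cones.} If $L$ lies in $\R^m$, identify $\R^m$ with $\R^m\times\{0\}\subset\R^m\times\R^s$, and let $e_1,\dots,e_s$ be the standard basis of $\{0\}\times\R^s$. The cones $|e_i*L_i|$ meet one another only inside $|L|$, so
\[
K=L\cup(e_1*L_1)\cup\dots\cup(e_s*L_s)
\]
is a simplicial complex. Lemma \ref{lem:cone} extends $u_i$ to a good triangulation $U_i:|e_i*L_i|\to P_i$. It is compatible with $\sX_i$, because every new simplex is mapped into $\Int P_i$. By Lemma \ref{lem:transfer}, $\varphi_i\circ U_i$ is good. Define
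\[
H=\pi_0\circ G\ \text{ on }|L|,\qquad H=\varphi_i\circ U_i\ \text{ on }|e_i*L_i|.
\]
These formulas agree on $|L_i|$, since $\varphi_i\circ\pi_i=\pi_0$. The mapping $H$ sends $|L|$ bijectively onto $S$, and $|e_i*L_i|\setminus|L_i|$ bijectively onto $C_i$. It is therefore a homeomorphism onto $A$, and it is good by Remark \ref{rem:glue}. It is compatible with the $A_j$ because $\pi_0\circ G$ and the $C_i$ are. This completes the induction.

\textbf{Step 4. Arbitrary sets.} The mapping $\zeta(x)=x/\sqrt{1+|x|^2}$ is a semialgebraic analytic diffeomorphism of $\R^n$ onto the open unit ball. Take a good triangulation of $\overline{\zeta(A)}$ compatible with $\zeta(A)$ and the $\zeta(A_j)$. Keep the simplices mapped into $\zeta(A)$, and compose with $\zeta^{-1}$. Properties a) and b) persist because $\zeta$ and $\zeta^{-1}$ are analytic, hence locally Lipschitz. Property c) persists by (T2).
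\end{proof}

\begin{remark}
The condition that always holds is triangulable, so Theorem \ref{thm:main} contains both triangulation theorems of \cite{Cz2}. We do not recover the additional remark made there that, if only a) and b) are required, the complex can be taken in $\R^n$.
\end{remark}

\begin{remark}\label{rem:rcf}
For finite $q$ the proof works over any real closed field, with ``compact'' read as ``closed and bounded'' and ``connected'' as ``definably connected''. Only Lemma \ref{lem:kurdyka} needs a comment. Take $\varepsilon$ rational. The existence of the vector $v$, and of a covering of a sphere by a given number of $\varepsilon$-balls, are then first-order statements. They transfer from $\R$ by the Tarski--Seidenberg principle.
\end{remark}

\section{The Whitney (B) and the Verdier conditions}\label{sec:whitney}

For completeness we check that Theorem \ref{thm:main} applies to the two classical conditions. Let $(M,N)$ be a pair, and let $x\in N$ and $y\in M$ tend to a point $a\in N$. The conditions at $a$ are:
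\begin{align*}
\text{Whitney (B):}&\quad\dist(w,T_yM)=o(|w|)&&\text{for }w=x-y;\\
\text{Verdier:}&\quad\dist(w,T_yM)=O(|x-y|\,|w|)&&\text{for }w\in T_xN.
\end{align*}
In either case we call $w$ a \emph{test vector}.

\begin{proposition}[\cite{Cz1}, \cite{Cz2}]
The Whitney (B) condition is triangulable for $q\geq1$, and the Verdier condition is triangulable for $q\geq2$.
\end{proposition}

\begin{proof}
Properties (T1) and (T2) are the classical genericity and invariance of these conditions; see \cite{Loi}, \cite{DM} and \cite{Cz1}. Write $\tilde x=(x,f(x))$ and $\tilde y=(y,f(y))$.

(T3) Near $a$ we have $|\tilde x-\tilde y|\leq C|x-y|$. A test vector $w$ for $(M,N)$ is the projection of a test vector $\tilde w$ for $(M^f,N^f)$ with $|\tilde w|\leq C|w|$, namely $\tilde x-\tilde y$ or $(w,d_x(f|_N)w)$. Since $T_{\tilde y}M^f$ projects onto $T_yM$, we get $\dist(w,T_yM)\leq\dist(\tilde w,T_{\tilde y}M^f)$.

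(T4) A test vector $\tilde w$ for $(M^f,N^f)$ is one for $(\Lambda^f,\Gamma^f)$, and its projection $w$ is one for $(M,N)$. Near $a$, the differential $D=d_y(f|_\Lambda)$ has norm at most some $C$. Let $(p,Dp)$ be the point of $T_{\tilde y}\Lambda^f$ nearest to $\tilde w$, and let $p'$ be the point of $T_yM$ nearest to $w$. Then
\begin{align*}
\dist(\tilde w,T_{\tilde y}M^f)&\leq|\tilde w-(p,Dp)|+(1+C)|p-p'|\\
&\leq(2+C)\dist(\tilde w,T_{\tilde y}\Lambda^f)+(1+C)\dist(w,T_yM),
\end{align*}
and both terms satisfy the required estimate.

(T5) Put $I=(0,1)$. By (T2), applied to $(x,t)\mapsto(1-t)c+tx$, we may replace the cones by products with $I$. The distance from $(w,t)$ to $T_yM\times\R$ is $\dist(w,T_yM)$. So the pairs $(M\times I,N\times I)$ and $(M\times I,N\times\{1\})$ inherit the condition from $(M,N)$. For $(M\times I,M\times\{1\})$ and $(N\times I,N\times\{1\})$, use that the secants of a $C^1$ manifold approach its tangent spaces, and that the tangent spaces of a $C^2$ manifold vary in a locally Lipschitz way.
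\end{proof}

\begin{corollary}
Every definable set has a locally Lipschitz, weakly bi-Lipschitz definable $C^q$ triangulation, compatible with finitely many given definable subsets, whose simplices are mapped onto a Whitney (B) stratification. For $q\geq2$ the same holds with the Verdier condition.
\end{corollary}

\begin{thebibliography}{LSW}

\bibitem[Cz1]{Cz1} M. Czapla, \emph{Invariance of regularity conditions under definable, locally Lipschitz, weakly bi-Lipschitz mappings}, Ann. Polon. Math. 97 (2010), 1--21.

\bibitem[Cz2]{Cz2} M. Czapla, \emph{Definable triangulations with regularity conditions}, Geom. Topol. 16 (2012), 2067--2095; arXiv:0904.1308.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem[DM]{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996), 497--540.

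\bibitem[FV]{FV} A. Fornasiero and E. Vasquez Rifo, \emph{Hausdorff measure on o-minimal structures}, arXiv:1011.1629.

\bibitem[Ha]{Ha} F. Hausdorff, \emph{\"Uber halbstetige Funktionen und deren Verallgemeinerung}, Math. Z. 5 (1919), 292--309.

\bibitem[Ku]{Ku} K. Kurdyka, \emph{On a subanalytic stratification satisfying a Whitney property with exponent 1}, in: Real Algebraic Geometry (Rennes, 1991), Lecture Notes in Math. 1524, Springer, 1992, 316--322.

\bibitem[Loi]{Loi} Ta L\^e Loi, \emph{Verdier and strict Thom stratifications in o-minimal structures}, Illinois J. Math. 42 (1998), 347--356.

\bibitem[\L o]{Lo} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 449--474.

\bibitem[\L SW]{LSW} S. \L ojasiewicz, J. Stasica and K. Wachta, \emph{Stratifications sous-analytiques. Condition de Verdier}, Bull. Polish Acad. Sci. Math. 34 (1986), 531--539.

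\bibitem[Sh]{Sh} M. Shiota, \emph{Whitney triangulations of semialgebraic sets}, Ann. Polon. Math. 87 (2005), 237--246.

\bibitem[Va1]{Va1} G. Valette, \emph{Lipschitz triangulations}, Illinois J. Math. 49 (2005), 953--979.

\bibitem[Va2]{Va2} G. Valette, \emph{Regular vectors and bi-Lipschitz trivial stratifications in o-minimal structures}, arXiv:2110.05759.

\bibitem[Ve]{Ve} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard}, Invent. Math. 36 (1976), 295--312.

\bibitem[Wh]{Wh} H. Whitney, \emph{Tangents to an analytic variety}, Ann. of Math. 81 (1965), 496--549.

\end{thebibliography}
\end{document}
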